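\documentclass[12pt]{amsart}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Orthogonality of $_8\varphi_7$-functions]
{A short proof of Suslov's orthogonality relation\\
for very-well-poised $_8\varphi_7$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In 1997 Suslov proved Askey's conjecture that the very-well-poised
$_8\varphi_7$-functions extending the Askey--Wilson polynomials have an
orthogonality relation of Bessel type. His proof quotes the difference
equation of these functions, brings it to self-adjoint form, and
evaluates a contour integral by residues. We give a short proof that
starts from the series itself. One partial fraction expansion yields the
difference equation, and one geometric series yields the integral,
together with its constant. The formula for the norms is included, and
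no restriction on the parameters is added.
\end{abstract}

\maketitle

\section{Introduction}

Askey and Wilson \cite{AW} introduced the orthogonal polynomials
\begin{equation}
p_n(\cos\theta)=a^{-n}(ab,ac,ad)_n\;
{}_4\varphi_3\left(\begin{matrix}
q^{-n},\,abcdq^{n-1},\,ae^{i\theta},\,ae^{-i\theta}\\ ab,\,ac,\,ad
\end{matrix};q,q\right).
\end{equation}
Our notation is that of \cite{GR}, except that the base $q$, $0<q<1$, is
omitted from the shifted factorials. Thus
\begin{gather*}
(a_1,\dots,a_r)_n=\prod_{j=1}^r\prod_{k=0}^{n-1}(1-a_jq^k),
\qquad n=0,1,\dots,\infty,\\
{}_{r+1}\varphi_r\left(\begin{matrix}a_1,\dots,a_{r+1}\\
b_1,\dots,b_r\end{matrix};q,y\right)
=\sum_{k=0}^\infty\frac{(a_1,\dots,a_{r+1})_k}{(q,b_1,\dots,b_r)_k}\,y^k.
\end{gather*}
An expression such as $a/qt$ means $a/(qt)$.

The nonterminating relatives of these polynomials have orthogonality
relations of another kind. The model is Lommel's integral \cite{Wa},
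\begin{equation}
(r^2-s^2)\int_0^1 xJ_\nu(rx)J_\nu(sx)\,dx
=sJ_\nu(r)J_\nu'(s)-rJ_\nu'(r)J_\nu(s),
\end{equation}
whose right side vanishes when $r$ and $s$ are zeros of $J_\nu$. Ismail,
Masson, and Suslov \cite{IMS} found an analog for a $_2\varphi_1$-Bessel
function, and Bustoz and Suslov \cite{BS} found one for the basic
trigonometric functions. Ismail \cite{Is} later treated the trigonometric
case by means of $q$-Lommel polynomials.

Askey conjectured that such a relation holds for very-well-poised
$_8\varphi_7$-functions, and Suslov \cite{Su1}, \cite{Su2} proved it. He
showed that the functions $v_\nu(\cos\theta)$ of Section~2 which vanish
at the point $\eta=\frac12(\alpha+\alpha^{-1})$ are orthogonal on
$0\le\theta\le\pi$ with the weight
\begin{equation}\label{w}
w(\theta)=\frac{(e^{2i\theta},e^{-2i\theta})_\infty}
{\prod_p\,(pe^{i\theta},pe^{-i\theta})_\infty},
\qquad p=a,\ b,\ c,\ q/d,\ \alpha,\ q/\alpha .
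\end{equation}
The full result is an analog of Lommel's integral, its confluent case,
and the orthogonality relation with its norms. These are (4.20)--(4.24)
of \cite{Su2}, and Theorem~\ref{main} below.

Suslov's proof takes the difference equation of the
$_8\varphi_7$-function from \cite{AS}, \cite{IR}. It solves a Pearson
equation with the help of theta functions and applies the
$q$-Sturm--Liouville method (cf.\ \cite{BEI}). It then locates the poles
of a weighted Wronskian, integrates around a period rectangle, computes
two residues, and shows that they are equal. Koelink and Stokman
\cite[\S6]{KS} prove a closely related formula, for a measure with
additional mass points. They too quote the difference equation, shift a
contour, and combine two residues.

Our aim is to prove the theorem with less. Of the earlier argument we
keep the cross-multiplication of two difference equations. There are two
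simplifications.

First, the difference equation is proved on the spot. Applied to a single
term of the series, it is the partial fraction expansion of a rational
function with four poles. Two of the poles give the two shifts, and the
other two telescope.

Second, we write $w=h(t)h(1/t)$, where $t=e^{i\theta}$ and $h$ is
holomorphic in the closed unit disk. The integrand then reduces to a
function that is holomorphic in $q\le|t|\le1$ and odd under $t\to q/t$,
multiplied by $t/(t-\alpha)(t-q/\alpha)$. Its mean value is read off from
a geometric series. So there are no theta functions, no poles to locate,
no contour to move, and no residues to compute. All that remains of the
Pearson equation is the quotient $h(qt)/h(t)$, and the infinite product
in Suslov's formula is just $h(\alpha)h(q/\alpha)$.

The tools themselves are old. The partial fraction identity \eqref{pf} is
familiar from Milne's theory of $U(n)$ series; see \cite[\S2]{Ro}.
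Telescoping is a standard way to prove contiguous relations \cite{CHM},
\cite{GZ}. A different factorization of the weight, by $c$-functions,
appears in \cite{KS}. The reflection $t\to q/t$ is what pairs the two
residues in \cite{Su2} and \cite{KS}.

Section~2 defines the functions and derives their difference equation.
Section~3 evaluates an elementary integral, and Section~4 deduces the
theorem. The Appendix concerns only the definition of $v_\nu$ where its
series diverges. It contains the one formula that we quote, Bailey's
transformation, which serves the same purpose in \cite{Su2}.

\section{The $_8\varphi_7$-Function and Its Difference Equation}

Let $a,b,c,d$ be complex numbers with $\max(|a|,|b|,|c|,|q/d|)<1$. For
complex $\nu$ put
\begin{gather*}
f=q/d,\qquad g=fq^{-\nu},\qquad A=ag/q,\qquad \xi=bcf/g=bcq^\nu,\\
\lambda_\nu=\frac{4q^{3/2}}{(1-q)^2}\,(1-q^{-\nu})(1-abcdq^{\nu-1}).
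\end{gather*}
For a function $v$ of $x$ we write
$v[t]=v\bigl(\frac12(t+t^{-1})\bigr)$, so that $v[1/t]=v[t]$. Suslov's
function $v_\nu(x)=v_\nu(x;a,b,c;d)$ is defined by
\begin{equation}\label{v}
v_\nu[t]=\frac{(af,\xi)_\infty}{(ag,bc)_\infty}\sum_{k=0}^\infty T_k(t),
\qquad|\xi|<1,
\end{equation}
where
\begin{equation}\label{T}
T_k(t)=\frac{1-Aq^{2k}}{1-A}\,
\frac{(A,g/b,g/c,g/f)_k}{(q,ab,ac,af)_k}\,\xi^k\,
(at,a/t)_k\,(gq^kt,gq^k/t)_\infty .
\end{equation}
This is (2.7) and (2.14) of \cite{Su2} with $t=q^z$ and the
$_8\varphi_7$ written out. Elsewhere $v_\nu$ is defined by analytic
continuation. It is entire in $x$ and $\nu$, holomorphic in $a,b,c$, and
depends on $\nu$ as a holomorphic function of $\lambda_\nu$; see the
Appendix.

The equation we are about to derive is an identity between meromorphic
functions of $t,\nu,a,b,c$. We may therefore take these variables
generic, with $|\xi|<1$. Let $s=q^k$ and
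\begin{gather*}
N(y)=(1-qy/a)(1-by)(1-cy)(1-fy),\\
(y_1,y_2,y_3,y_4)=(t,\ 1/t,\ as/q,\ 1/gs).
\end{gather*}
The function $N(y)/\prod_j(1-y/y_j)$ tends to $\xi$ as $y\to\infty$, so
it equals $\xi+\sum_i r_i/(1-y/y_i)$. Setting $y=0$ gives
\begin{equation}\label{pf}
r_1+r_2+r_3+r_4=1-\xi,\qquad
r_i=r_i(k)=\frac{N(y_i)}{\prod_{j\ne i}(1-y_i/y_j)} .
\end{equation}
Here $r_2$ is $r_1$ with $t$ replaced by $1/t$, and
\begin{align*}
r_1&=\frac{N(t)}{(1-t^2)(1-qt/as)(1-gst)},\\
r_3&=\frac{(1-s)(1-abs/q)(1-acs/q)(1-afs/q)}
{(1-As^2)(1-ast/q)(1-as/qt)},\\
r_4&=-\xi\,\frac{(1-As)(1-gs/b)(1-gs/c)(1-gs/f)}
{(1-As^2)(1-gst)(1-gs/t)} .
\end{align*}
Comparing with \eqref{T}, factor by factor, we see that
$T_{k+1}/T_k=-r_4(k)/r_3(k+1)$. Hence
\[
(r_3+r_4)\,T_k=r_3(k)\,T_k-r_3(k+1)\,T_{k+1}.
\]
The sum of these terms over $k\ge0$ is zero, because $r_3(0)=0$,
$r_3(k)\to1$, and $T_k=O(|\xi|^k)$. By \eqref{pf},
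\begin{equation}\label{tel}
\sum_{k=0}^\infty(r_1+r_2)\,T_k=(1-\xi)\sum_{k=0}^\infty T_k .
\end{equation}

The coefficient $r_1$ describes the shift $t\to qt$. Indeed, by
\eqref{T},
\begin{align*}
\frac{T_k(qt)}{T_k(t)}
&=\frac{1-a/qt}{1-at}\cdot\frac{(1-ast)(1-gs/qt)}{(1-as/qt)(1-gst)}\\
&=\frac{1-a/qt}{1-at}
\left(1-\frac{(1-g/a)(1-qt^2)}{(1-qt/as)(1-gst)}\right).
\end{align*}
With
\begin{gather}
B(t)=\frac{t\,(1-at)(1-bt)(1-ct)(1-ft)}{(1-t^2)(1-qt^2)},\label{B}\\
M(t)=\frac{1-a/qt}{1-at}\,B(t)=-\frac{a\,N(t)}{q\,(1-t^2)(1-qt^2)},\notag
\end{gather}
this reads
\[
B(t)\,T_k(qt)=\Bigl(M(t)+\frac{a-g}{q}\,r_1\Bigr)T_k(t).
\]
Add the same equation with $1/t$ in place of $t$, sum over $k$, and use
\eqref{tel}. Since
\[
\frac{(a-g)(1-\xi)}{q}=\frac{(a-f)(1-bc)}{q}+\kappa\lambda_\nu,
\qquad \kappa=\frac{(1-q)^2}{4q^{3/2}d},
\]
we obtain the {\it difference equation\/}
\begin{equation}\label{de}
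B(t)\,v_\nu[qt]+B(1/t)\,v_\nu[q/t]
=\bigl(U(t)+\kappa\lambda_\nu\bigr)\,v_\nu[t].
\end{equation}
Here $U(t)=M(t)+M(1/t)+(a-f)(1-bc)/q$. We shall need only that $U$ does
not depend on $\nu$.

\section{An Elementary Integral}

Let $q<|\alpha|<1$ and $\beta=q/\alpha$, and suppose that
$\alpha\ne\beta$. Let $G$ be holomorphic in a neighborhood of the annulus
$q\le|t|\le1$, with $G(q/t)=-G(t)$. Its Laurent series then has the form
\[
G(t)=\sum_{n=1}^\infty G_n\bigl(t^n-(q/t)^n\bigr).
\]
On the unit circle we also have the geometric series
\[
\frac{t}{(t-\alpha)(t-\beta)}
=\sum_{n=1}^\infty\frac{\alpha^n-\beta^n}{\alpha-\beta}\,t^{-n}.
\]
Both series converge absolutely there, and the constant term of their
product is $\sum_nG_n(\alpha^n-\beta^n)/(\alpha-\beta)$. Therefore
\begin{equation}\label{int}
\int_{-\pi}^{\pi}\frac{t\,G(t)}{(t-\alpha)(t-\beta)}\,d\theta
=\frac{2\pi\,G(\alpha)}{\alpha-\beta},\qquad t=e^{i\theta}.
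\end{equation}

\section{Orthogonality Relation}

Let $\alpha$ and $\beta$ be as in Section~3. The function
\[
h(t)=\frac{(t^2)_\infty}{(at,bt,ct,ft,\alpha t,\beta t)_\infty}
\]
is holomorphic in a neighborhood of $|t|\le1$, and the weight \eqref{w}
is $h(t)h(1/t)$ at $t=e^{i\theta}$. By \eqref{B},
$h(qt)/h(t)=(1-\alpha t)(1-\beta t)B(t)/t$. Replacing $t$ by $1/t$, we
get
\begin{equation}\label{shift}
B(1/t)\,h(1/t)=\frac{t\,h(q/t)}{(t-\alpha)(t-\beta)} .
\end{equation}

Now put
\[
C(t)=v_\mu[t]\,v_\nu[q/t]-v_\nu[t]\,v_\mu[q/t],\qquad
G(t)=h(t)\,h(q/t)\,C(t).
\]
Then $G$ is holomorphic near $q\le|t|\le1$, and $G(q/t)=-G(t)$.
Cross-multiplying the equations \eqref{de} for $v_\nu$ and $v_\mu$
eliminates $U$ and gives
\[
\kappa(\lambda_\nu-\lambda_\mu)\,v_\mu[t]\,v_\nu[t]
=B(1/t)\,C(t)+B(t)\,C(1/t).
\]
Multiply by $h(t)h(1/t)$ and integrate over $0<\theta<\pi$. The two terms
on the right are exchanged by $\theta\to-\theta$, so they join into one
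integral over $(-\pi,\pi)$. By \eqref{shift} it is the integral
\eqref{int}. Hence
\begin{equation}\label{key}
\kappa(\lambda_\nu-\lambda_\mu)\int_0^\pi
v_\mu(\cos\theta)\,v_\nu(\cos\theta)\,w(\theta)\,d\theta
=2\pi\,h(\alpha)\,h(\beta)\,\frac{C(\alpha)}{\alpha-\beta}.
\end{equation}

This is already the analog of Lommel's integral. To state it as in
\cite{Su2}, let
\[
\eta=\tfrac12(\alpha+\alpha^{-1}),\qquad
\eta'=\tfrac12(\beta+\beta^{-1}),\qquad
Dv=\frac{v(\eta)-v(\eta')}{\eta-\eta'} .
\]
Thus $Dv$ is the quotient $\nabla v/\nabla x$ of \cite{Su2} at $x=\eta$.
For $\alpha=\beta$ we set $Dv=v'(\eta)$.

\begin{theorem}[Suslov]\label{main}
Let $0<q<1$, $\max(|a|,|b|,|c|,|q/d|)<1$, and $q<|\alpha|<1$. Put
\[
K=\frac{-4\pi q^{1/2}d}
{(1-q)\,(q,q,\alpha a,qa/\alpha,\alpha b,qb/\alpha,\alpha c,qc/\alpha,
q\alpha/d,q^2/\alpha d)_\infty}
\]
and
\[
I_{\mu\nu}=\int_0^\pi
v_\mu(\cos\theta)\,v_\nu(\cos\theta)\,w(\theta)\,d\theta .
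\]
Then, for all complex $\mu$ and $\nu$,
\begin{align}
(\lambda_\mu-\lambda_\nu)\,I_{\mu\nu}
&=K\bigl(v_\mu(\eta)\,Dv_\nu-v_\nu(\eta)\,Dv_\mu\bigr),\label{lommel}\\
I_{\nu\nu}&=K\left(
\frac{\partial v_\nu(\eta)}{\partial\lambda_\nu}\,Dv_\nu
-v_\nu(\eta)\,\frac{\partial (Dv_\nu)}{\partial\lambda_\nu}\right).
\label{norm}
\end{align}
In particular, if $v_\mu(\eta)=v_\nu(\eta)=0$, then
\begin{equation}\label{orth}
I_{\mu\nu}=
\begin{cases}
0&\text{if $\lambda_\mu\ne\lambda_\nu$},\\[4pt]
K\,\dfrac{\partial v_\nu(\eta)}{\partial\lambda_\nu}\,Dv_\nu
&\text{if $\lambda_\mu=\lambda_\nu$}.
\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
Let $\alpha\ne\beta$, and denote by $W$ the factor that multiplies $K$ in
\eqref{lommel}. From $\alpha\beta=q$ we have
\begin{gather*}
W=\frac{C(\alpha)}{\eta'-\eta}
=\frac{2q}{1-q}\,\frac{C(\alpha)}{\alpha-\beta},\\
h(\alpha)=\frac1{(q,a\alpha,b\alpha,c\alpha,f\alpha)_\infty},\qquad
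h(\beta)=\frac1{(q,a\beta,b\beta,c\beta,f\beta)_\infty}.
\end{gather*}
So $K=-\pi(1-q)h(\alpha)h(\beta)/q\kappa$, and \eqref{key} is
\eqref{lommel}. The case $\alpha=\beta$ follows by continuity in
$\alpha$. Next write
\[
W=\bigl(v_\mu(\eta)-v_\nu(\eta)\bigr)Dv_\nu
-v_\nu(\eta)\bigl(Dv_\mu-Dv_\nu\bigr),
\]
divide \eqref{lommel} by $\lambda_\mu-\lambda_\nu$, and let $\mu\to\nu$.
This gives \eqref{norm}. The two formulas imply \eqref{orth}, since
$v_\mu=v_\nu$ when $\lambda_\mu=\lambda_\nu$.
\end{proof}

Formulas \eqref{lommel}, \eqref{norm}, and \eqref{orth} are (4.20),
(4.21), and (4.23)--(4.24) of \cite{Su2}. The condition $\mu\ne\nu$ there
has to be read as $\lambda_\mu\ne\lambda_\nu$. The range of $\alpha$
there is $q^{1/2}<|\alpha|<1$, which is contained in ours.

\section{Appendix: Analytic Continuation}

We justify here the analyticity of $v_\nu$ stated after \eqref{T}.
Bailey's transformation \cite[(III.36)]{GR}, with its parameters
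$a,b,c,d,e,f$ replaced by $A$, $g/b$, $g/c$, $g/f$, $at$, $a/t$, says
that \eqref{v} equals
\begin{align}
&\frac{(\xi,g/a,ft,f/t)_\infty}{(bc,f/a)_\infty}\;
{}_4\varphi_3\left(\begin{matrix}g/f,\,abc/g,\,at,\,a/t\\
ab,\,ac,\,qa/f\end{matrix};q,q\right)\label{bailey}\\
&\quad+\frac{(g/f,abc/g,bf,cf,at,a/t)_\infty}{(ab,ac,bc,a/f)_\infty}\;
{}_4\varphi_3\left(\begin{matrix}\xi,\,g/a,\,ft,\,f/t\\
bf,\,cf,\,qf/a\end{matrix};q,q\right).\notag
\end{align}
This expression is the definition of the continuation in
\cite[(2.8)]{Su2}. Fix $f$. Both series converge locally uniformly, so
\eqref{bailey} is holomorphic in $x\in\mathbb C$, in $g\ne0$, and in
$a,b,c$ in the unit disk, as long as $a$ avoids the set
$E=\{0\}\cup fq^{\mathbb Z}$.

The singularities on $E$ are removable. Choose a circle $|a'|=r<1$ that
misses $E$, and form the Cauchy integral of \eqref{bailey} in the
variable $a$ over it. The result is holomorphic in all variables for
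$|a|<r$. On the nonempty open set where $bc\ne0$ and $|bcf|<|g|<q$, the
series \eqref{v} is holomorphic in the whole disk $|a|<1$, so there the
Cauchy integral reproduces \eqref{bailey}. By the identity theorem it
does so for all $g,b,c$. Letting $r\to1$ gives the extension.

It remains to see that $v_\nu$ is a holomorphic function of
$\lambda_\nu$, which is a nonconstant linear function of $g+abcf/g$. If
$abc=0$ there is nothing to prove. If $abc\ne0$, the substitution
$g\to abcf/g$ exchanges $g/f$ with $abc/g$, and $g/a$ with $\xi$. It
therefore preserves \eqref{bailey} and, by continuity, its extension. A
holomorphic function of $g\ne0$ with this symmetry is an entire function
of $g+abcf/g$.

\end{document}
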